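\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Acal}{{\mathcal{A}}}
\newcommand{\Bcal}{{\mathcal{B}}}
\newcommand{\Ical}{{\mathcal{I}}}
\newcommand{\Ncal}{{\mathcal{N}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\Ucal}{{\mathcal{U}}}
\newcommand{\Vcal}{{\mathcal{V}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\newcommand{\bparagraph}[1]{\vspace{1em}\noindent\textbf{#1}.\hspace{0.2cm}}

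\begin{document}

\title[Incidences of projected Hamiltonian orbits]{On the incidences of projected orbits for generic Hamiltonians and generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a linear inequality for the incidences between points of a manifold $Q$ and projected orbits of a generic Hamiltonian on $T^*Q$. For $\dim Q\geq3$, it characterizes the incidence patterns that occur robustly at a given energy. It follows that the non-intersection theorem of Dahinden and de Pooter needs no submersivity and holds on all energy levels at once if $\dim Q\geq4$. It also follows that two projected orbits of energy zero, however long, meet in at most eight points. We then keep the Hamiltonian fixed and add only a generic potential. For every convex Hamiltonian, reversible or not, and for a large class of non-convex ones, the projections of closed orbits are embedded circles or arcs, any two of which are equal or disjoint. Chords behave in the same way. This answers a question of Rademacher within every conformal class of Finsler metrics.
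\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and Background}
In a manifold of dimension at least three, curves in general position are embedded and pairwise disjoint. One expects the same of the closed geodesics of a generic metric. White \cite{Wh} proved this in every Riemannian conformal class, as the one-dimensional case of a transversality theorem for minimal submanifolds. Rademacher \cite{R1} proved it for generic Riemannian and reversible Finsler metrics, and treated geodesics with prescribed end points in \cite{R2}. His argument uses that tangent geodesics coincide, which fails without reversibility. His question about the non-reversible case was answered by the following result \cite[Theorem 1]{DP}.

\begin{theorem*}[Dahinden--de Pooter]
Let $\dim Q\geq3$ and $q_1,q_2\in Q$. Consider the Hamiltonians on $T^*Q$ whose zero level is regular and projects submersively to $Q$. For a $C^2$-residual set of them, the projections of the closed orbits of energy zero are simple and pairwise disjoint. Apart from the end points, so are the projections of the flow lines of energy zero from $T^*_{q_1}Q$ to $T^*_{q_2}Q$.
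\end{theorem*}

They also show that, generically, arbitrary projected orbits have discrete intersections \cite[Theorem 2]{DP}. Their perturbations are local in phase space, and so do not preserve any special form of the Hamiltonian.

A more demanding notion of genericity, due to Ma\~n\'e \cite{Ma}, fixes $H$ and only adds a potential $u\in C^\infty(Q)$. A potential acts at once on all orbits above its support. Bernard \cite{Be} proved that for convex $H$ and generic $u$ the closed orbits of a given energy are non-degenerate. From this, Rademacher \cite{R3} deduced the non-intersection of closed orbits for reversible systems of classical type. He points out that his proof depends on reversibility.

\begin{question}
Does non-intersection hold for generic potentials without reversibility? What remains true on non-submersive levels, on all levels at once, and for orbits that are neither closed nor chords?
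\end{question}

\subsection{Generalization}
Let $Q$ be a manifold without boundary of dimension $n\geq2$, let $\pi:T^*Q\to Q$ be the projection, and fix a finite set $F\subseteq Q$. In canonical coordinates $X_H=(H_p,-H_q)$. All flow lines and orbits are understood to be non-constant. We use the following terms.
\begin{itemize}
\item A \emph{segment} is the image of an injective flow line defined on an interval $[0,T]$, $T>0$.
\item A \emph{chord} is a flow line on such an interval with both ends over $F$.
\item The \emph{trace} of a flow line or of a subset of $T^*Q$ is its image in $Q$.
\item A \emph{rest point} is a point where $H_p=0$. The hypothesis of \cite{DP} says that the zero level contains none.
\item A \emph{net} is a union of finitely many closed orbits and segments of the same energy. We always denote the number of its segments by $L$. The closed orbits are not counted.
\end{itemize}

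A set of smooth functions is \emph{residual} if it contains a countable intersection of sets that are open in the weak $C^2$ topology and dense in the strong $C^\infty$ topology. It is then $C^2$-residual in the sense of \cite{DP} for both Whitney topologies.

Our statements involve a Lebesgue null set $\Ncal\subseteq\RR\setminus\{0\}$ of exceptional energies. We put $\varepsilon=1$ if the energy under consideration is in $\Ncal$, and $\varepsilon=0$ otherwise. Thus $\varepsilon=0$ at energy zero and at almost every energy.

\begin{theorem}\label{thm:ham}
For a residual set of $H\in C^\infty(T^*Q)$ there is a null set $\Ncal\subseteq\RR\setminus\{0\}$ with the following property. If $S$ is a finite subset of a net and $S_0$ is the set of rest points in $S$, then
\begin{equation}\label{eq:main}
(n-1)|S|+n|S_0|\ \leq\ n\,|\pi(S)\setminus F|+(2n-2)L+\varepsilon .
\end{equation}
\end{theorem}

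\begin{corollary}\label{cor:ham}
Let $n\geq3$ and let $H$ be as in Theorem~\ref{thm:ham}. The following holds on each energy level.
\begin{enumerate}
\item[(a)] Suppose that $n\geq4$ or $\varepsilon=0$. Every closed orbit is embedded by $\pi$ into $Q\setminus F$. Every chord projects to an immersion that meets $F$ only at its ends and is injective, except that the ends may agree. The traces of any two distinct closed orbits or chords are disjoint outside $F$.
\item[(b)] At most $\frac{2n-2+\varepsilon}{n-2}$ points of $Q$ have several preimages on a given orbit. The traces of two distinct orbits have at most $\frac{4n-4+\varepsilon}{n-2}$ common points.
\item[(c)] For every pair $a,b\in Q$, at most $\frac{2n+\varepsilon}{n-2}$ points of $Q\setminus\{a,b\}$ have several preimages in the union of all flow lines from $T_a^*Q$ to $T_b^*Q$.
\end{enumerate}
\end{corollary}

The Hamiltonians of \cite{DP} form an open set in the strong topology, so part (a) contains the theorem quoted above. For $n=3$ the exceptional energies cannot be avoided, see Example~\ref{ex:energy}.

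Theorem~\ref{thm:ham} has a converse. To state it, we record incidences abstractly.

\begin{definition}
A \emph{pattern} consists of finite sets of points, lines and incidences. Each incidence $i$ has a point $a(i)$ and a line $\ell(i)$. Each line is \emph{open} or \emph{closed}. Each point is either \emph{fixed}, meaning that it is an element of $F$, or \emph{free}. The pattern is \emph{sparse} if every set $I$ of incidences satisfies
\[
(n-1)|I|\leq n\,\#\{\text{free points in }a(I)\}+(2n-2)\,\#\{\text{open lines in }\ell(I)\}.
\]
A Hamiltonian \emph{realizes} the pattern if there are
\begin{itemize}
\item distinct $q_a\in Q$, with $q_a=a$ for fixed $a$ and $q_a\notin F$ for free $a$,
\item disjoint sets $\Gamma_\ell$ in the zero level, which are segments for open $\ell$ and closed orbits for closed $\ell$,
\item distinct $x_i\in\Gamma_{\ell(i)}$ with $\pi(x_i)=q_{a(i)}$.
\end{itemize}
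\end{definition}

\begin{theorem}\label{thm:sharp}
Let $Q$ be connected and $n\geq3$. The Hamiltonians of Theorem~\ref{thm:ham} realize only sparse patterns. Conversely, every sparse pattern is realized, with any prescribed order of the incidences along the lines, by all Hamiltonians in a weak $C^2$ neighbourhood of some $H_0$. The zero level of $H_0$ can be taken to be the unit cosphere bundle of a Riemannian metric.
\end{theorem}

In particular, at energy zero the integer parts of the three bounds in Corollary~\ref{cor:ham}(b),(c) are optimal. For two orbits the optimal number is $8$ if $n=3$, $6$ if $n=4$, $5$ if $n=5,6$, and $4$ if $n\geq7$.

We turn to potentials. Here some hypothesis on $H$ is necessary, see Example~\ref{ex:linear}.

\begin{definition}\label{def:type}
A smooth function $H$ on an open set $\Ocal\subseteq T^*Q$ is of \emph{finite type} if it satisfies (R) and at least one of (C) and (B).
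\begin{enumerate}
\item[(R)] Along a regular curve in a fiber, $H_p$ never has a zero of infinite order.
\item[(C)] Away from the rest points, the restriction of
\[
D=\det\begin{pmatrix}H_{pp}&H_p\\ H_p^T&0\end{pmatrix}
\]
to a fiber never has a zero of infinite order.
\item[(B)] $H$ extends to a smooth, fiberwise real-analytic function on $T^*Q$, and $X_H$ together with the vertical vector fields is bracket generating on $\Ocal$.
\end{enumerate}
\end{definition}

These conditions do not depend on the chart of $Q$, and are not affected by adding a potential. Potentials cannot destroy symmetries such as $p\mapsto-p$. We must therefore allow orbits with the same trace, as well as orbits that retrace their path.

By a \emph{finite graph} $G\subseteq Q$ we mean a finite union of topologically embedded arcs that meet only in end points. The degree $\deg q$ is the number of arcs issuing from $q\in G$, once $q$ has been made a vertex.

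\begin{theorem}\label{thm:pot}
Let $n\geq3$ and let $H$ be of finite type. For a residual set of $u\in C^\infty(Q)$ there is a null set $\Ncal\subseteq\RR\setminus\{0\}$ such that the following holds on each energy level of $H+u$.
\begin{enumerate}
\item[(a)] The trace $G$ of every net is a finite graph, and every finite $P\subseteq G$ satisfies
\begin{equation}\label{eq:pot}
(n-1)\sum_{q\in P}\Big\lceil\frac{\deg q}{2}\Big\rceil\ \leq\ n\,|P\setminus F|+(2n-2)L+\varepsilon .
\end{equation}
\item[(b)] Suppose that $n\geq4$ or $\varepsilon=0$.
\begin{itemize}
\item The projection of a closed orbit avoids $F$. Either it is an immersion covering an embedded circle, or it moves back and forth on an embedded arc and turns only at the two ends.
\item The projection of a chord meets $F$ only at its ends. Either it is an immersion that is injective, except that the ends may agree, or it follows an embedded arc to a rest point and returns along the same arc.
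\item The traces of any two closed orbits or chords are equal, or disjoint outside $F$.
\end{itemize}
\end{enumerate}
\end{theorem}

We do not determine the exact class of Hamiltonians for which this conclusion holds.

\subsection{Notable special cases}
If $H_{pp}$ is positive definite, then (R) holds and $D=-\det(H_{pp})\,H_p^TH_{pp}^{-1}H_p$ vanishes only at rest points. Theorem~\ref{thm:pot} thus applies to every convex Hamiltonian, in particular to every Tonelli Hamiltonian and every exact magnetic system. It also applies to semi-Riemannian kinetic energies with magnetic terms, for which $H_{pp}$ is invertible and $D$ is a non-zero polynomial on each fiber. For smooth Hamiltonians it contains the non-intersection statement of \cite{R3}. That paper also allows rest points of reversible Finsler kinetic energies, which need not be smooth there. We do not treat such points.

Next let $\Sigma$ be a fiberwise star-shaped hypersurface, and let $H$ be the logarithm of the homogeneous function of degree one that equals $1$ on $\Sigma$. There are no rest points, and (C) says that the Gauss curvature of each fiber of $\Sigma$ has no zero of infinite order. Adding $u$ rescales each fiber by $e^{-u(q)}$. Since a Finsler geodesic is determined by a point and an oriented direction, we obtain the following.

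\begin{corollary}
Let $\rho$ be any Finsler metric on $Q$, let $n\geq3$, and let $q_1,q_2\in Q$. For a residual set of $u$, the prime closed geodesics of $e^{-u}\rho$ and its geodesics from $q_1$ to $q_2$ are simple. Any two of them with different images are disjoint, apart from common end points.
\end{corollary}

Finally, let $H$ be the kinetic energy of a sub-Riemannian metric on a bracket generating distribution, and let $\Ocal=\{H>0\}$. There are no rest points in $\Ocal$, and (B) holds because the vector fields $\partial_{p_j}H_p$ span the distribution. Theorem~\ref{thm:pot} with $u<0$ therefore describes the normal geodesics of a generic metric in the conformal class.

\subsection{Proofs}
We first derive the consequences stated above.

\bparagraph{Proof of Corollary~\ref{cor:ham}}
(a) We have $n-2>\varepsilon$. By \eqref{eq:main}, a point over $F$ on a closed orbit would give $n-1\leq\varepsilon$, and so would three points over $F$ on one orbit. Hence chords are segments that meet $\pi^{-1}(F)$ only at their ends, and distinct chords lie on distinct orbits.

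Take a net of closed orbits and $L$ distinct chords. Let $S$ consist of the $2L$ ends and a finite set $Y$ of further points. Then \eqref{eq:main} becomes
\[
(n-1)|Y|+n|S_0|\leq n|\pi(Y)|+\varepsilon .
\]
The cases $|Y|\leq1$ exclude rest points. Two points of $Y$ in the same fiber would give $n-2\leq\varepsilon$.

(b) Choose two distinct preimages of each of $k$ such points. Then $2k(n-1)\leq nk+(2n-2)L+\varepsilon$, with $L\leq1$ for one orbit and $L\leq2$ for two.

(c) Choose two preimages of each of $k$ such points, and let $L$ be the number of non-closed orbits that they meet. Each of these orbits has two distinct points over $\{a,b\}$, which we add to $S$. Then $(n-1)(2k+2L)\leq n(k+2)+(2n-2)L+\varepsilon$.
\qed

\bparagraph{Optimality of the bounds}
One open line passing twice through each of $k$ free points is a sparse pattern if $k(n-2)\leq2n-2$. Two open lines through the same $k$ free points form a sparse pattern if $k(n-2)\leq4n-4$. By Theorem~\ref{thm:sharp}, both are realized by open sets of Hamiltonians. If $k$ is maximal in the second pattern and the Hamiltonian is generic, the two segments lie on different orbits, because $k$ exceeds the bound for one orbit. For (c), let both lines visit the points in the same order, and take the first and last points as $a$ and $b$.

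\subsection{Sketch of proof of Theorems~\ref{thm:ham} and~\ref{thm:pot}}
By Sard's theorem, every coincidence among the orbits of a generic Hamiltonian survives every perturbation to first order. We compare the number of independent perturbations with the number of parameters available to compensate for them. The resulting counts resemble those of combinatorial rigidity theory, see \cite{Wy}. Non-degeneracy of the orbits is never used.

For potentials, many orbit segments may lie over the same arc of $Q$ and cannot be perturbed separately. We show that the trace of a net is a finite graph, and count on this graph. Each edge provides $2n-2$ independent perturbations. At a vertex, segments that share an edge are tied to each other, because the variation of a trace determines the variation of the orbit above it. Proving this last fact is the only use of (C) or (B).

\bparagraph{Outline of the paper}
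Section~\ref{sec:prelim} develops the first order theory. Section~\ref{sec:proofs} proves Theorems~\ref{thm:ham}, \ref{thm:pot} and~\ref{thm:sharp}, and ends with the two examples.

\section{Preliminaries}\label{sec:prelim}

We treat two settings together. In each, $u\in C^\infty(M)$ is the parameter and $K$ is the resulting Hamiltonian.
\begin{enumerate}
\item[(I)] $M=\Ocal=T^*Q$ and $K=u$.
\item[(II)] $M=Q$ and $K=H+u$, where $H:\Ocal\to\RR$ is of finite type.
\end{enumerate}
Functions on $M$ are also regarded as functions on $\Ocal$. We write $X=X_K$ and denote its local flow by $\varphi^t$. For a flow line $\gamma$, we denote the corresponding curve in $M$ by $c$. Thus $c=\gamma$ in (I) and $c=\pi\circ\gamma$ in (II).

A \emph{Jacobi field} along $\gamma$ is a field $Y(t)=d\varphi^tY(0)$ with $dK(Y)=0$. It is \emph{trivial} if it is a multiple of $X$ at one time, and hence at all times.

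\subsection{Persistence of solutions}
Give $\Ucal=C^\infty(M)$ the weak $C^2$ topology, which is metrizable. An \emph{equation} on a finite-dimensional manifold $Z$ is a continuous real function $\Phi$ on an open subset of $Z\times\Ucal$ such that
\begin{itemize}
\item $\Phi$ is smooth when $u$ is restricted to a finite-dimensional affine subspace,
\item $\partial_z\Phi$ and each directional derivative $\partial_u\Phi(w)$ are continuous in $(z,u)$,
\item at each $(z,u)$, the linear form $w\mapsto\partial_u\Phi(w)$ is continuous.
\end{itemize}
The next lemma is a form of parametric transversality that needs no transversality assumption. The reduction to finite-dimensional families is standard, compare \cite{AB,Be}.

\begin{lemma}\label{lem:sard}
Fix countably many equations on $Z$ and a smooth function $e:Z\to\RR$. For a residual set of $u$ there is a null set $\Ncal\subseteq\RR\setminus\{0\}$ such that for all $z\in Z$ and $w\in\Ucal$ there is $\delta z\in T_zZ$ with
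\[
\partial_z\Phi(\delta z)+\partial_u\Phi(w)=0\quad\text{for every given equation with }\Phi(z,u)=0,
\]
and with $de(\delta z)=0$ if $e(z)\notin\Ncal$.
\end{lemma}

\begin{proof}
Add $e$ to the equations. Choose compactly supported functions $w_1,w_2,\dots$ with dense span in $\Ucal$, and let $\Ucal_m$ be the span of the first $m$. For a finite tuple $\Phi$ of equations, consider the pairs $(z,u)$ at which $\Phi=0$, the differential of $\Phi$ on $T_zZ\times\Ucal_m$ is onto, and $\partial_z\Phi$ is not onto. Let $B_{\Phi,m}\subseteq\Ucal$ be the projection of this set.

The set of pairs is locally closed and $Z$ is $\sigma$-compact. Hence $B_{\Phi,m}$ is a countable union of closed sets. For every $u$, the regular zeros of $\Phi$ in $Z\times(u+\Ucal_m)$ form a manifold, and $B_{\Phi,m}\cap(u+\Ucal_m)$ is the set of critical values of its projection to $u+\Ucal_m$. This is a null set by Sard's theorem. The complement of $B_{\Phi,m}$ is therefore dense in the strong $C^\infty$ topology. So the $u$ outside all $B_{\Phi,m}$ form a residual set.

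Fix such a $u$. For each tuple $\Phi$, including the empty one, the regular zeros of $\Phi(\cdot,u)$ form a submanifold of $Z$. Let $\Ncal$ be the set of non-zero critical values of $e$ on these countably many submanifolds. It is a null set.

Now fix $z$. Suppose that a tuple $\Phi$ vanishes at $(z,u)$ and has linearly independent differentials on $T_zZ\times\Ucal$. They are independent on $T_zZ\times\Ucal_m$ for large $m$, so $\partial_z\Phi$ is onto. Such tuples thus have length at most $\dim Z$, and we take one of maximal length. Its linearized equations can be solved for $\delta z$. By maximality, they imply the linearizations of all equations that vanish at $(z,u)$. If $e(z)=0$, this includes $de(\delta z)=0$. If $e(z)\notin\Ncal\cup\{0\}$, then $de$ is non-zero on $\ker\partial_z\Phi$, and we correct $\delta z$ by an element of this kernel.
\end{proof}

\subsection{Hamiltonians of finite type}
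In this subsection we are in setting (II). A segment is \emph{elementary} if $\pi$ is injective on it and its interior contains no rest point.

\begin{lemma}\label{lem:rest}
Condition (R) has the following consequences.
\begin{enumerate}
\item[(a)] For every $u$, each segment and each closed orbit can be cut into finitely many elementary segments.
\item[(b)] There is a countable family $\Acal$ of smooth functions on open subsets of $\Ocal$, independent of $u$, such that at every rest point $x$ the space
\[
\Theta(x)=\bigcap\{\ker dg(x)\mid g\in\Acal,\ g(x)=0\}
\]
contains no non-zero vertical vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(c(t),p(t))$ be a flow line, and suppose that $c'$ vanishes to infinite order at $0$. Then $p'(0)\neq0$, and
\[
H_p(c(0),p(t))=c'(t)+O(|c(t)-c(0)|)
\]
vanishes to infinite order, contrary to (R). So some component of $c'$ is non-zero on a punctured neighbourhood of $0$, and $c$ is injective on each side of $0$. Compactness gives the claim.

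(b) In each chart of a countable atlas of $Q$, take the smallest set of functions that contains all $p_j$ and $H_{p_j}$ and is closed under forming the determinants $\det\big(\partial(g_1,\dots,g_n)/\partial p\big)$. Let $\Acal$ be the union of these countable sets.

Work in one chart around a rest point $x$. Choose $g_1,\dots,g_r\in\Acal$ that vanish at $x$ and have independent vertical differentials there, with $r$ maximal. Suppose that $r<n$. After reordering the $p_j$, the functions $g_1,\dots,g_r,p_{r+1},\dots,p_n$ are coordinates on the fiber near $x$. Then
\[
\xi g=\det\big(\partial(g_1,\dots,g_r,g,p_{r+2},\dots,p_n)/\partial p\big)
\]
defines a vertical vector field $\xi$ with $\xi(x)\neq0$. If $g\in\Acal$ vanishes at $x$, then $\xi g\in\Acal$ vanishes at $x$ too, by maximality of $r$. Hence $\xi^kH_p(x)=0$ for all $k$. This contradicts (R) for the integral curve of $\xi$ through $x$. So $r=n$.
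\end{proof}

Under (C), the next proposition rests on the fact that for generic $u$ no orbit stays in $\{D=0\}$. This is due to Aslani and Bernard \cite{AB}, who identified the role of $D$. In the sub-Riemannian case the proposition says that normal geodesics have no singular sub-arcs. See \cite{CJT} for a related result on generic metrics, and \cite{AZ} for the role of this property in perturbations by potentials.

\begin{proposition}\label{prop:visible}
For a residual set of $u$, every Jacobi field $Y$ with $d\pi Y(t)\in\RR c'(t)$ on a non-empty open interval is trivial.
\end{proposition}

\begin{proof}
\emph{(Step 1) A differential equation.} Suppose that $Y$ is non-trivial. By Lemma~\ref{lem:rest}(a) we may shrink the interval so that the flow line lies over one chart of a countable atlas and, after reordering coordinates, in $\{H_{p_1}\neq0\}$. Write $Y=\lambda(t)X+(0,\eta(t))$. The covector $\eta$ never vanishes. The condition $dK(Y)=0$ and the linearized Hamiltonian equations give
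\begin{equation}\label{eq:eta}
H_p\cdot\eta=0,\qquad H_{pp}\eta=\lambda'H_p,\qquad \eta'=-H_{qp}\eta+\lambda'K_q,
\end{equation}
where $(H_{qp}\eta)_i=\sum_jH_{q_ip_j}\eta_j$.

On the $3n$-dimensional space of all $(q,p,\eta)$ with $H_{p_1}\neq0$, put
\[
g_0=H_p\cdot\eta,\qquad \mu=(H_{pp}\eta)_1/H_{p_1},
\]
\[
A_0=H_p\cdot\partial_q-(H_{qp}\eta)\cdot\partial_\eta,\qquad A_j=\partial_{p_j}-\mu\,\partial_{\eta_j}\quad(1\leq j\leq n).
\]
None of these depends on $u$. By \eqref{eq:eta}, the curve $\zeta=(\gamma,\eta)$ is a trajectory of $A_0-\sum_jK_{q_j}A_j$. Let $\psi_u^t$ be the flow of this field. Let $\Bcal$ be the countable set of all iterated derivatives of $g_0$, $\mu$ and $D$ along $A_0,\dots,A_n$, including those of order zero.

\emph{(Step 2) For residual $u$, if $g\in\Bcal$ vanishes along an arc of a trajectory, then so do $A_0g,\dots,A_ng$.} Take $u$ in the residual set of Lemma~\ref{lem:sard} for the equations $g\circ\psi_u^t$, with $g\in\Bcal$ and $t$ rational. We do this for each of the countably many choices of coordinates in Step 1.

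Suppose that $g=0$ and $(A_1g,\dots,A_ng)\neq0$ along a trajectory $\zeta|_{[0,T]}$. Choose rational times $0<t_1<\dots<t_{3n+1}<T$. The equations $\Phi_k=g\circ\psi_u^{t_k}$ vanish at $\zeta(0)$. By the lemma, the map $w\mapsto(\partial_u\Phi_k(w))_k$ has rank at most $3n$. On the other hand,
\[
\partial_u\Phi_k(w)=-\int_0^{t_k}dw(c(s))\cdot b_k(s)\,ds,\qquad b_k(s)=\big(A_j(g\circ\psi_u^{t_k-s})(\zeta(s))\big)_{j=1}^n .
\]
The base curve $c$ is embedded, since $c_1'\neq0$. So every smooth covector field along it is the restriction of some $dw$. The functions $1_{[0,t_k]}b_k$ are linearly independent, because $b_k(t_k)\neq0$. The rank is therefore $3n+1$, a contradiction. Thus $A_1g,\dots,A_ng$ vanish along the arc. Differentiating $g(\zeta(t))=0$ shows that $A_0g$ does too.

We return to the trajectory $\zeta$ of Step 1. Let $\Ical$ be the set of smooth functions that vanish along $\zeta$ together with all their iterated derivatives along $A_0,\dots,A_n$. It is an ideal, and it is stable under these fields. By Step 2 it contains each element of $\Bcal$ that vanishes along $\zeta$. In particular $g_0\in\Ical$.

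\emph{(Step 3) Condition (C).} By \eqref{eq:eta}, the matrix defining $D$ annihilates $(\eta,-\lambda')$. So $D\in\Ical$. On functions of $(q,p)$ we have $A_j=\partial_{p_j}$ for $j\geq1$. Hence all $p$-derivatives of $D$ vanish along $\gamma$, contrary to (C).

\emph{(Step 4) Condition (B).} We first show that $\mu=0$ along $\zeta$. For $1\leq i,j\leq n$, the ideal $\Ical$ contains
\[
g_j=A_jg_0=(H_{pp}\eta)_j-\mu H_{p_j},\qquad
h_i=A_ig_1-A_1g_i=(A_1\mu)H_{p_i}-(A_i\mu)H_{p_1}.
\]
Fix a point $(q,p,\eta^0)$ of $\zeta$, and let $A=\sum_{j\geq1}\eta_j^0A_j$. Its integral curve through this point has the form $(q,p+s\eta^0,b(s)\eta^0)$, with $b(0)=1$ and $b'=-\mu$. The field $A$ and the functions $g_0,g_j,h_i$ are analytic in $(p,\eta)$, and all $A$-derivatives of these functions vanish at the initial point. So they vanish along the curve for small $s$.

From $g_0=0$ and $\sum_i\eta^0_ih_i=0$ we get $A\mu=0$ along the curve. Thus $\mu$ is a constant $\mu_0$ there, and $b=1-\mu_0s$. From $g_j=0$ we get $(bH_p)'=0$. Hence
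\[
(1-\mu_0s)\,H_p(q,p+s\eta^0)=H_p(q,p)\neq0 .
\]
Since $H$ is analytic on the whole fiber, this holds for all real $s$. This forces $\mu_0=0$.

It follows that $\mu\in\Ical$, so $\Ical$ is stable under $\partial_{p_j}=A_j+\mu\partial_{\eta_j}$. Put $V_0=H_p\cdot\partial_q$. For any field of the form $V=V(q,p)\cdot\partial_q$ we have
\[
\partial_{p_j}(\eta\cdot V)=\eta\cdot[\partial_{p_j},V],\qquad A_0(\eta\cdot V)=\eta\cdot[V_0,V].
\]
Since $\eta\cdot V_0=g_0\in\Ical$, the covector $\eta(t)$ annihilates $V_0$ and all its iterated brackets with $V_0,\partial_{p_1},\dots,\partial_{p_n}$. By (B), these span all $\partial_q$-directions. So $\eta=0$, a contradiction.
\end{proof}

From now on, in setting (II), we assume that $u$ is as in Proposition~\ref{prop:visible}.

\subsection{Moving the end of a flow line}
For a flow line $\gamma:[0,T]\to\Ocal$, the derivative of $\varphi^T(\gamma(0))$ with respect to $u$ in the direction $w$ is
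\[
\Delta_\gamma(w)=\int_0^Td\varphi^{T-t}X_w(\gamma(t))\,dt .
\]
The flow is symplectic, and $df(X_w)=-dw(X_f)$. So for every function $f$ defined near $\gamma(T)$,
\begin{equation}\label{eq:dual}
df(\Delta_\gamma(w))=-\int_0^Tdw(Y(t))\,dt,\qquad Y(t)=d\varphi^{t-T}X_f(\gamma(T)).
\end{equation}

\begin{lemma}\label{lem:control}
Let $t_0\in(0,T)$ satisfy $c'(t_0)\neq0$ and $c^{-1}(c(t_0))=\{t_0\}$. Every neighbourhood of $c(t_0)$ in $M$ supports a $(2n-2)$-dimensional space $W$ of functions such that $\Delta_\gamma$ induces an isomorphism
\[
W\longrightarrow\ker dK(\gamma(T))/\RR X .
\]
\end{lemma}

We call $W$ a \emph{control space} for $\gamma$.

\begin{proof}
Choose a small coordinate box, with coordinates $y=(y_1,y')$, that $c$ meets only in $c(t_0+s)=(s,0)$, $|s|<\delta$. Consider the functions $w=\chi(y')\,a(y_1)\cdot y'$, where $\chi$ is a cutoff and $a$ is any vector function with compact support in $(-\delta,\delta)$. They vanish along $c$, so \eqref{eq:dual} with $f=K$ gives $\Delta_\gamma(w)\in\ker dK$.

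Suppose that $df$ annihilates $X(\gamma(T))$ and all these $\Delta_\gamma(w)$. Then $Y$ in \eqref{eq:dual} is a Jacobi field whose image in $TM$ is tangent to $c$ for $|t-t_0|<\delta$. It is therefore trivial. This is immediate in (I), and is Proposition~\ref{prop:visible} in (II). So $df$ is a multiple of $dK$ at $\gamma(T)$. Hence $X$ and the $\Delta_\gamma(w)$ span $\ker dK$, and we can select $W$.
\end{proof}

\subsection{Configurations and their variations}
A \emph{configuration} consists of an energy $e$, finitely many points of $K^{-1}(e)$, and finitely many \emph{links}. A link is a flow line $\gamma:[0,T]\to\Ocal$, $T\geq0$, that starts and ends at points of the configuration.

\begin{definition}
Let $w\in C^\infty(M)$. A \emph{$w$-variation} of a configuration consists of a number $\delta e$ and a vector $\delta x\in T_x\Ocal$ at each of its points, subject to the following conditions.
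\begin{enumerate}
\item[(V1)] $dK(\delta x)+w(x)=\delta e$.
\item[(V2)] $\delta y\equiv d\varphi^T\delta x+\Delta_\gamma(w)$ modulo $\RR X$, for each link $\gamma$ from $x$ to $y$.
\item[(V3)] $d\pi\,\delta x$ depends only on $\pi(x)$, and vanishes if $\pi(x)\in F$.
\item[(V4)] At a rest point $x$, we have $d(K_p)(\delta x)+w_p(x)=0$ in setting (I), and $\delta x\in\Theta(x)$ in setting (II).
\end{enumerate}
\end{definition}

These conditions are linear in $(w,\delta e,\delta x)$.

\begin{proposition}\label{prop:count}
For a residual set of $u$ there is a null set $\Ncal\subseteq\RR\setminus\{0\}$ such that the following holds for every configuration and every finite-dimensional space $W\subseteq C^\infty(M)$. Consider the vector space of pairs consisting of $w\in W$ and a $w$-variation with $\delta e=0$. If $d$ linear conditions on such a pair force $w=0$, then $\dim W\leq d+\varepsilon$.
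\end{proposition}

\begin{proof}
There are countably many combinatorial types of configurations. For each, let $Z$ be the manifold of energies, positions of the points, and durations of the links. In the charts of a countable atlas, take as equations the components of
\[
K(x)-e,\qquad\varphi^T(x)-y,\qquad\pi(x)-\pi(y),\qquad\pi(x)-q\quad(q\in F).
\]
Add the components of $K_p(x)$ in setting (I), and the functions $g(x)$, $g\in\Acal$, in setting (II). These have the required regularity, since $C^2$ convergence of Hamiltonians gives local $C^1$ convergence of flows.

By Lemma~\ref{lem:sard}, for residual $u$ every configuration has a $w$-variation for every $w$, with $\delta e=0$ if $e\notin\Ncal$. Hence the $w\in W$ that admit a variation with $\delta e=0$ form a subspace of codimension at most $\varepsilon$. This subspace is the image of the space of pairs under a linear map whose kernel has codimension at most $d$.
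\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In Sections~\ref{subsec:ham} and~\ref{subsec:pot}, $u$ and $\Ncal$ are as in Proposition~\ref{prop:count}.

\subsection{Generic Hamiltonians}\label{subsec:ham}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We are in setting (I). On each orbit that meets $S$, link the consecutive points of $S$, cyclically if the orbit is closed. At most $L$ of these orbits are not closed, so there are at least $|S|-L$ links. Their interiors are embedded, pairwise disjoint, and disjoint from $S$.

For each link $\gamma$ choose a control space $W_\gamma$ supported away from $S$ and from the other links. We take these supports pairwise disjoint. For each $x\in S_0$ choose an $(n+1)$-dimensional space $W_x$ of functions that vanish near $S\setminus\{x\}$ and on which $w\mapsto(w(x),w_p(x))$ is bijective. Let $W$ be the direct sum of all these spaces.

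For $w\in W$ and a $w$-variation with $\delta e=0$, we impose $\delta x=0$ for all $x\in S$. By (V3), it takes at most $n|\pi(S)\setminus F|$ conditions to make all $\delta x$ vertical. At $x\notin S_0$ we have $w(x)=0$, so $\delta x$ then lies in the vertical part of $\ker dK$, and $n-1$ further conditions suffice. At $x\in S_0$ we use $n$.

Once all $\delta x$ vanish, (V1) and (V4) show that the components of $w$ in the spaces $W_x$ vanish. Then (V2) shows the same for the spaces $W_\gamma$. Proposition~\ref{prop:count} gives
\[
(2n-2)(|S|-L)+(n+1)|S_0|\leq n|\pi(S)\setminus F|+(n-1)|S|+|S_0|+\varepsilon,
\]
which is \eqref{eq:main}.
\end{proof}

\subsection{Generic potentials}\label{subsec:pot}
We are now in setting (II), with $n\geq3$.

\subsubsection{The trace is a graph}

\begin{lemma}\label{lem:tame}
The intersection of the traces of two elementary segments of the same energy has finitely many components.
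\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the two flow lines, starting at time $0$, and let $a,b$ be their projections. Suppose that $t_0<t_1<\dots<t_N$ are interior times of $\beta$ such that the points $b(t_j)=a(s_j)$ lie in different components. We show that $N\leq4n$.

For $1\leq j\leq N$ there is $r_j\in(t_{j-1},t_j)$ with $b(r_j)$ outside the trace of $\alpha$. Choose a control space $W_j$ for $\beta_j=\beta|_{[0,t_j]}$, supported near $b(r_j)$ and away from both the trace of $\alpha$ and $b([0,t_{j-1}])$. Since $n\geq3$, there is a non-zero covector $\xi_j$ at $b(t_j)$ that annihilates $a'(s_j)$ and $b'(t_j)$. Consider the map
\[
\Lambda:\bigoplus_jW_j\to\RR^N,\qquad\Lambda_j(w)=\xi_j\big(d\pi\,\Delta_{\beta_j}(w)\big).
\]
We have $\Lambda_j=0$ on $W_k$ for $k>j$. Since $\beta(t_j)$ is not a rest point, $d\pi$ maps $\ker dK$ onto $T_{b(t_j)}Q$. Hence $\Lambda_j\neq0$ on $W_j$, and $\Lambda$ is onto.

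Form the configuration with links $\alpha|_{[0,s_j]}$ and $\beta_j$. Impose the $4n$ conditions that the variation vanishes at $\alpha(0)$ and $\beta(0)$. By (V2) and (V3), they force $\Lambda(w)=0$. Apply Proposition~\ref{prop:count} to a complement of $\ker\Lambda$. Since $w(\alpha(0))=0$ and $\delta e=0$, one of the $4n$ conditions already follows from (V1). Hence $N\leq4n-1+\varepsilon\leq4n$.
\end{proof}

Let $\Gamma$ be a net with trace $G$, and let $P\subseteq G$ be finite. Cut the closed orbits and segments of $\Gamma$ into elementary segments. By Lemma~\ref{lem:tame}, the traces of any two of these meet in finitely many points and compact arcs. Let $\Vcal$ be the finite set consisting of these points, the ends of these arcs, the ends of the traces themselves, and $P\cup(F\cap G)$.

We call the elements of $\Vcal$ \emph{vertices} and the points of $\Gamma$ over them \emph{nodes}. Every rest point in $\Gamma$ is a node. Cutting the elementary segments at the nodes gives finitely many segments, which we call \emph{strands}.

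Suppose that the traces of two strands meet in a point $q\notin\Vcal$. Then $q$ lies on an arc that is common to the traces of the two elementary segments and has its ends in $\Vcal$. Both strands project onto the part of this arc between the two vertices next to $q$. So two strands either have the same trace, or their traces meet only in vertices. Hence $G$ is a finite graph, and its \emph{edges} are the traces of the strands.

\subsubsection{Counting on the graph}
Call two nodes over a vertex $v$ \emph{adjacent} if they are ends of strands over the same edge. A \emph{junction} at $v$ is a class of the equivalence relation generated by adjacency. Each edge at $v$ belongs to exactly one junction $J$ at $v$. We write $\deg J$ for the number of edges of $J$, so that $\deg v=\sum_J\deg J$.

A junction is \emph{regular} if it contains no rest point. Let $r(v)$ be the number of regular junctions at $v$, and put
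\[
m(v)=\begin{cases}
0&\text{if }v\in F,\\
n-1&\text{if }v\notin F\text{ has exactly one junction},\\
n&\text{if }v\notin F\text{ has several junctions},
\end{cases}
\]
\[
\kappa(v)=(n-1)\big(\deg v-r(v)\big)-m(v).
\]

\begin{proposition}\label{prop:graph}
We have $\sum_{v\in\Vcal}\kappa(v)\leq\varepsilon$.
\end{proposition}

\begin{proof}
\emph{(Step 1) The perturbations.} For each edge $E$ choose one strand $\sigma_E$ over it. Choose a control space $W_E$ for $\sigma_E$, supported in a small compact neighbourhood $U_E$ of an interior point of $E$. We take the $U_E$ disjoint from each other, from the vertices, and from the other edges.

Call a vertex \emph{special} if it is not in $F$ and has a single junction, which is not regular. For each special $v$ choose a function $w_v$ that equals $1$ at $v$ and $0$ at the other vertices. Put
\[
W=\bigoplus_EW_E\oplus\bigoplus_{v\text{ special}}\RR w_v .
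\]
If $s$ is the number of special vertices, then $\dim W=(n-1)\sum_v\deg v+s$.

\emph{(Step 2) The configuration.} For each end $v$ of an edge $E$, choose a compact sub-arc $E_v$ that starts at $v$ and avoids $U_E$. The Jacobi fields along a strand form a finite-dimensional space, and there are finitely many strands. By Proposition~\ref{prop:visible} we can therefore choose finitely many \emph{test points} in the interior of $E_v$ with the following property. A Jacobi field along any strand over $E$ is trivial if its projection is tangent to $E$ at all of them.

The points of our configuration are the nodes and the points of $\Gamma$ over the test points. Any two of them on a common strand are linked along that strand.

\emph{(Step 3) The conditions.} Consider $w\in W$ and a $w$-variation with $\delta e=0$. By (V3), the vectors $d\pi\,\delta x$ at the nodes over a vertex $v$ have a common value $\delta v$. If $v$ is not special, then $w(v)=0$, so $\delta x\in\ker dK$ at these nodes. We impose the following conditions.
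\begin{itemize}
\item If $v$ is special, we impose $\delta v=0$, which is $n$ conditions. At a rest point $x$ over $v$, (V4) gives $\delta x=0$. Then (V1) gives $w(v)=0$, so the coefficient of $w_v$ in $w$ vanishes.
\item If $v\notin F$ has a single junction and it is regular, we impose $\delta x\in\RR X$ at one of its nodes. This is $2n-2$ conditions.
\item At every other vertex we impose $\delta v=0$, which is $m(v)$ conditions. By (V4), $\delta x=0$ at all rest points over $v$. In each regular junction we then impose $\delta x=0$ at one node. This is $n-1$ conditions per junction, since $\delta x$ is vertical and lies in $\ker dK$.
\end{itemize}
The total number of conditions is at most
\[
d=\sum_v\big((n-1)r(v)+m(v)\big)+s .
\]
They imply that $w\in\bigoplus_EW_E$, and that every junction contains a node with $\delta x\in\RR X$.

\emph{(Step 4) The conditions force $w=0$.} Let $x,x'$ be nodes over $v$ that are ends of strands $\sigma,\sigma'$ over the same edge $E$. Suppose that $\delta x\in\RR X$. As $w$ vanishes near $E_v$, (V1) shows that $\delta x'$ extends to a Jacobi field $Y$ along $\sigma'$.

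Let $y\in\sigma$ and $y'\in\sigma'$ lie over a test point in $E_v$. By (V2), $\delta y\in\RR X$, and $\delta y'$ equals the value of $Y$ at $y'$ modulo $\RR X$. By (V3), $d\pi\,\delta y'=d\pi\,\delta y$ is tangent to $E$. So the projection of $Y$ is tangent to $E$ at all test points in $E_v$. Hence $Y$ is trivial and $\delta x'\in\RR X$.

By the definition of junctions, it follows that $\delta x\in\RR X$ at every node. Now (V2) for the link $\sigma_E$ gives $\Delta_{\sigma_E}(w)\in\RR X$. Only the component of $w$ in $W_E$ contributes to this vector, so this component vanishes. Thus $w=0$.

Proposition~\ref{prop:count} gives $\dim W\leq d+\varepsilon$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Call a junction \emph{loose} if it is regular of degree one. Let $x$ be a node that is not a rest point and lies on a closed orbit of the net or in the interior of one of its $L$ segments. The projected orbit is locally injective at $x$. So the strands that enter and leave $x$ lie over different edges, and the junction of $x$ has degree at least two. Hence a loose junction consists of ends of the $L$ segments, and there are at most $2L$ loose junctions. Let $l(v)$ be their number at $v$.

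Put $\omega(J)=\deg J-1$ if $J$ is regular and not loose, and $\omega(J)=\deg J$ otherwise. Then $\omega(J)$ is an integer with $\omega(J)\geq\frac12\deg J>0$, and
\begin{equation}\label{eq:omega}
\kappa(v)+(n-1)l(v)=(n-1)\sum_{J\text{ at }v}\omega(J)-m(v).
\end{equation}

(a) The right side of \eqref{eq:omega} is non-negative at every vertex. It is at least $(n-1)\lceil\frac12\deg v\rceil-n$, and the term $-n$ may be dropped if $v\in F$. By Proposition~\ref{prop:graph}, the left sides add up to at most $(2n-2)L+\varepsilon$. Keeping only the vertices in $P$ gives \eqref{eq:pot}.

(b) The image of a chord is a segment or a closed orbit. So the union of any two closed orbits or chords is a net $\Gamma$, and its loose junctions lie over $F$.

If $v\in F$, or if $v$ has a single junction, then $\kappa(v)$ is a non-negative multiple of $n-1$. At the other vertices $\kappa(v)\geq n-2$, by \eqref{eq:omega}. Since $n-2>\varepsilon$, Proposition~\ref{prop:graph} shows that all $\kappa(v)$ vanish.

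At $v\in F$, this means that all junctions are loose. Hence closed orbits avoid $\pi^{-1}(F)$. Chords are segments that meet it only at their ends, and these ends are not rest points.

At $v\notin F$, it means that there is a single junction $J$, with $\omega(J)=1$. Either $J$ is regular of degree two, or it has degree one. In the second case all its nodes are rest points, by the first paragraph of the proof. Thus $G\setminus F$ is a topological $1$-manifold with boundary, and the rest points of $\Gamma$ are exactly its points over the boundary.

Let $c$ be the projection of one of the two flow lines, with the ends removed in the case of a chord. It is locally injective except at the boundary of $G\setminus F$, where it turns back. Its image is therefore open in $G\setminus F$. The image is also closed there, so it is a component $C$ of $G\setminus F$. The trace is the closure of $C$. This proves that the two traces are equal or disjoint outside $F$.

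For a closed orbit $C$ is compact, hence a circle or an arc, and $c$ behaves as stated. For a chord $C$ is not compact. If it is an open interval, then $c$ is a monotone immersion. If it is a half-open interval, then $c$ can turn only at the boundary point, and so visits this point exactly once.
\end{proof}

\subsection{Realizing sparse patterns}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The first claim is \eqref{eq:main} for the sets $S=\{x_i\mid i\in I\}$. Now fix a sparse pattern and put $k=n-1$.

\emph{(Step 1) A linear model.} Take unknowns $z_\ell\in\RR^{2k}$ for the open lines and $y_a\in\RR^n$ for the free points. Put $z_\ell=0$ for closed lines and $y_a=0$ for fixed points. We look for a surjective linear map
\begin{equation}\label{eq:model}
(z,y)\longmapsto\big(A_iz_{\ell(i)}-B_iy_{a(i)}\big)_i\in\bigoplus_i\RR^k .
\end{equation}
We require that $A_i$ consists of the first $k$ rows of a matrix $T_i\in\Sp(2k,\RR)$, that $B_i$ has orthonormal rows, and that the lines $\ker B_i$ are distinct.

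Each of the $k$ rows belonging to $i$ may involve the scalar unknowns of $\ell(i)$ and of $a(i)$. By sparsity and Hall's marriage theorem, we can assign to all rows distinct unknowns that they may involve. Putting $1$ in these positions and $0$ elsewhere gives a surjective map.

We can permute the unknowns of each line so that those assigned to one incidence are consecutive. Any $k$ consecutive vectors in a standard symplectic basis $e_1,\dots,e_k,f_1,\dots,f_k$ span a Lagrangian subspace. Filling the zero rows of $A_i$ with small multiples of suitable basis vectors therefore makes its rows a basis of a Lagrangian subspace. Such a basis extends to a symplectic matrix. Next, perturb the $B_i$ so that they have rank $k$ and distinct kernels. Finally, multiply each pair $(A_i,B_i)$ on the left by an invertible matrix that makes the rows of $B_i$ orthonormal. All these changes preserve surjectivity. Let $v_i$ be a unit vector in $\ker B_i$.

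\emph{(Step 2) The orbits.} Choose a chart $\RR^n\subseteq Q$ containing $F$, and choose the points $q_a$ in it. For each incidence take a short straight piece through $q_{a(i)}$ with direction $v_i$. Since $n\geq3$, we can join these pieces in the prescribed order to smooth unit speed curves $c_\ell$, closed for closed $\ell$, without further intersections. We include an additional straight \emph{control piece} of length $\tau$ before each incidence, and at least one on each curve.

Choose a metric on $Q$ that is Euclidean near the curves. On thin tubes around their curved parts put
\[
u(c_\ell(s)+\nu)=-\chi(\nu)\langle c_\ell''(s),\nu\rangle,\qquad\nu\perp c_\ell'(s),
\]
where $\chi$ is a cutoff, and put $u=0$ elsewhere. The curves lift to disjoint segments and closed orbits $\Gamma_\ell$ in the zero level of $H_0=\frac12|p|^2+u-\frac12$.

\emph{(Step 3) The linearized flow.} On a control piece we may add to $u$ the function $\frac12\chi(\nu)\langle R(s)\nu,\nu\rangle$, where $R$ is symmetric with compact support in $(0,\tau)$. This preserves the $\Gamma_\ell$, and the transverse linearized equation on the piece becomes $\nu''=-R(s)\nu$. Let $\Rcal\subseteq\Sp(2k,\RR)$ be the set of the resulting transfer matrices. We claim that it is Zariski dense. Stronger statements are known \cite{RR}, but this one has a short proof.

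Put $U(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $C(R)=\left(\begin{smallmatrix}1&0\\-R&1\end{smallmatrix}\right)$. By concentrating $R$ near times $0<s_1<\dots<s_N<\tau$, we see that the closure of $\Rcal$ contains the products
\[
U(\tau)\cdot U(-s_N)C(R_N)U(s_N)\cdots U(-s_1)C(R_1)U(s_1).
\]
A polynomial that vanishes on $\Rcal$ thus vanishes on these products for all real $s_j$. The factors $U(-s)C(R)U(s)$ form one-parameter groups with generators $\left(\begin{smallmatrix}sR&s^2R\\-R&-sR\end{smallmatrix}\right)$. The span of the generators contains both off-diagonal blocks of $\mathfrak{sp}(2k,\RR)$, and these generate the Lie algebra. So the products fill the connected group $\Sp(2k,\RR)$, which proves the claim.

For an incidence $i$ on an open line, let $T_i$ now be the transverse transfer matrix from the start of the line to $i$, where the rows of $B_i$ serve as normal frame. The $T_i$ are polynomials in the transfer matrices of the control pieces. If the latter range over all of $\Sp(2k,\RR)$, then the $T_i$ take arbitrary independent values, and so do the return maps of the closed orbits.

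By Step 1, for some such values a maximal minor of \eqref{eq:model} is non-zero and no return map has eigenvalue $1$. This is the non-vanishing of one polynomial, so it can be achieved with matrices in $\Rcal$. We fix such a choice. If the tubes are thin, then $u<\frac12$, and the zero level of $H_0$ is the unit cosphere bundle of our metric multiplied by $1-2u$.

\emph{(Conclusion)} Let $H$ be $C^2$-close to $H_0$ near the $\Gamma_\ell$. The closed orbits persist in the zero level, since they are non-degenerate. For open $\ell$, the nearby segments of energy zero are parametrized by their initial normal position and momentum $z_\ell$.

Near $q_{a(i)}$ use the coordinates $s=\langle v_i,q-q_{a(i)}\rangle$ and $\nu=B_i(q-q_{a(i)})$. The branch of the trace belonging to $i$ is a graph $\nu=f_i(s,z_{\ell(i)},H)$. It passes through $q_{a(i)}+y_{a(i)}$ exactly if
\[
f_i\big(\langle v_i,y_{a(i)}\rangle,z_{\ell(i)},H\big)-B_iy_{a(i)}=0 .
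\]
For $H=H_0$ this system is solved by $(z,y)=0$, and its differential there is the surjective map \eqref{eq:model}. The system depends continuously, in the $C^1$ sense, on $H$. By the implicit function theorem it has a solution near $0$ for all $H$ close to $H_0$. The remaining requirements of a realization are open conditions.
\end{proof}

\subsection{Two examples}

\begin{example}[Exceptional energies]\label{ex:energy}
On $T^*\RR^3$ consider
\[
h=\tfrac12|p|^2+\tfrac14|q|^4+q_3^2-\tfrac34 .
\]
The circle of radius $r$ about the origin in the plane $q_3=0$ is the trace of a closed orbit of energy $\frac34(r^4-1)$. For $r=1$ its period is $2\pi$ and its transverse frequencies are $\sqrt6$ and $\sqrt3$, so it is non-degenerate.

Move a second copy of the system by an isometry, so that its circles lie in the plane $q_2=0$ and have center $(2,0,0)$. The two orbits of energy zero are disjoint in phase space. Hence there is a Hamiltonian that agrees with each copy near the corresponding orbit. Its two circles are unlinked for small negative energy and linked for small positive energy. Both families persist for every $C^2$-close Hamiltonian, and their traces must cross at some energy in between. So for $n=3$, Corollary~\ref{cor:ham}(a) cannot hold on all levels.
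\end{example}

\begin{example}[Potentials need a hypothesis]\label{ex:linear}
Let $V_1,V_2$ be vector fields on $Q$ with hyperbolic closed orbits $c_1,c_2$ that cross at exactly one point. The zero level of $p(V_i)-1$ contains a non-degenerate closed orbit $\gamma_i$ over $c_i$, given by the invariant covector field with $p(V_i)=1$. After multiplying $V_2$ by a constant, we may assume that $\gamma_1$ and $\gamma_2$ are disjoint.

Let $H$ agree with $p(V_i)-1$ near $\gamma_i$. For every $C^2$-small potential $u$, the orbit $\gamma_i$ continues to a closed orbit of $H+u$ of energy zero. Its projection is a closed orbit of $V_i$ close to $c_i$, hence is $c_i$ itself. The crossing therefore persists for all small potentials, although there are no rest points near the two orbits.
\end{example}

\end{document}
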